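\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\l{{\ell}}
\def\Ql{{\Q_\ell}}
\def\Zl{{\Z_\ell}}
\def\Zlx{{\Z_\ell^\times}}
\def\Gl{{G_\ell}}
\def\GFS{{G_{F,S}}}
\def\Pminus{{\P^1 - \{0,1,\infty\}}}
\def\PminusC{{\P^1(\C) - \{0,1,\infty\}}}
\def\Hcts{H_{\mathrm{cts}}}
\def\Het{H_{\text{\rm\'et}}}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Inn{\operatorname{Inn}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

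\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Commutators and the Fundamental Group of $\Pminus$]
{Commutators in Galois Groups and Galois Actions on
the Fundamental Group of $\Pminus$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $\l$ be any prime number. We give a short proof of the theorem of Hain
and Matsumoto \cite{HM} on the generators of the graded Lie algebra attached
to the Galois action on the pro-$\l$ fundamental group of $\Pminus$. The
arithmetic input is the same as theirs. Their theory of weighted completion is
replaced by a page of computation with commutators.

Write $\pi$ for the pro-$\l$ completion of $\pi_1(\PminusC,x)$, and
$\pi = L^1 \supseteq L^2 \supseteq \cdots$ for its lower central series.
The outer Galois action
$$
\phi_\l : G_\Q \to \Out \pi
$$
gives rise to Ihara's filtration
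\begin{equation}
\label{filtration}
I^m G_\Q = \ker\big\{G_\Q \to \Out(\pi/L^{m+1})\big\}, \qquad m \ge 0.
\end{equation}
The quotients $\Gr^m G_\Q = I^m G_\Q/I^{m+1} G_\Q$ with $m>0$ are
$\Zl$-modules, and the commutator makes their direct sum a graded Lie algebra.
The following statement was conjectured in \cite[p.~300]{Ihara3}, where it is
credited to Deligne. It is Conjecture~1 of \cite{HM}.

\begin{maintheorem}[Hain--Matsumoto]
\label{main}
There are elements $s_m \in \Gr^m G_\Q$, one for each odd $m \ge 3$, that
generate the Lie algebra
$$
\g = \bigoplus_{m>0} (\Gr^m G_\Q)\otimes_\Zl \Ql.
$$
\end{maintheorem}

Ihara \cite{Ihara9} proved the analogue for groups: his Soul\'e elements
generate an open subgroup of each $I^1 G_\Q/I^m G_\Q$. He also proved
Theorem~\ref{main} under the assumption that $\g$ is free. The unconditional
proof in \cite{HM} passes through a proalgebraic completion of the Galois
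group, the weight filtrations on its modules, and a comparison of the pro-$\l$
and unipotent completions of $\pi$. A tannakian account is given in
\cite{HM2}, and Ishii \cite{ishii} has recently applied the same method to
punctured elliptic curves. The theorem can also be obtained from the theory of
mixed Tate motives \cite{DG}. Another route combines the non-vanishing of the
Soul\'e characters with the recent proof of the Deligne--Drinfeld conjecture
\cite{openai,willwacher,ES}. That $\g$ is free is a theorem of Brown
\cite{brown}, to which we add nothing.

The arithmetic input is Soul\'e's computation of $\Hcts^1(\Gl,\Ql(m))$, where
$\Gl$ is the largest quotient of $G_\Q$ unramified at all primes other than
$\l$. This computation controls abelian quotients of the \emph{group}
$I^1\Gl$. The difficulty is to pass to the \emph{graded Lie algebra}, which can
need more generators than the group. For example, filter the Heisenberg group
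over $\Zl$ so that its two generators have degree $1$ and its center has degree
$3$. The associated graded Lie algebra is abelian and needs three generators.

We overcome this with a single element $\gamma$ of $\Gl$ whose cyclotomic
character $q$ has infinite order. In Section~\ref{cocycles} we show that, up to
a non-zero scalar, the formula
$$
g \mapsto (\gamma - q)(\gamma - q^2)\cdots(\gamma - q^{m-1})\,[\gamma,g]
$$
defines a cocycle on $\Gl$ that extends the projection of $I^m\Gl$ to the
degree $m$ part of $\g/[\g,\g]$. The number of generators needed in degree $m$
is therefore at most $\dim \Hcts^1(\Gl,\Ql(m))$. Theorem~\ref{main} is deduced
in Section~\ref{actions}. No algebraic groups, unipotent completions or second
cohomology groups occur in the proof. Section~\ref{complements}, which is not
needed for Theorem~\ref{main}, recovers the other generation theorems of
\cite[\S8]{HM}.

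Several ingredients have precedents. The insight that weights rule out the
behaviour of the Heisenberg example is due to Hain and Matsumoto, and
Lemma~\ref{commutators} is an elementary substitute for their strictness
theorem. McCallum and Sharifi \cite[\S9]{MS} also compare commutator subgroups
with Lie brackets, using Tate twists, with results of \cite{HM} as an input.
The operators $x \mapsto \gamma x\gamma^{-1}x^{-q^k}$ are used by Sharifi
\cite[\S2]{sharifi}, in work extending \cite{Ihara9}, to move elements down the
filtration. The cocycle $g \mapsto [\gamma,g]$ comes from the classical proof
that central elements act trivially on group cohomology. What is offered here
is their combination into a direct proof.
\bigskip

\noindent{\it Conventions.}
Subgroups of profinite groups, including commutator subgroups, are closed, and
they are generated in the topological sense. Homomorphisms and cocycles are
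continuous. A group acts on its normal subquotients by conjugation. Abelian
pro-$\l$ groups are regarded as $\Zl$-modules. We set $[x,y] = xyx^{-1}y^{-1}$,
so that
\begin{equation}
\label{identities}
[x,yz] = [x,y]\cdot y[x,z]y^{-1} \quad\text{and}\quad
[xy,z] = x[y,z]x^{-1}\cdot [x,z].
\end{equation}
The degree $m$ part of the abelianization $\g/[\g,\g]$ of a graded Lie algebra
$\g$ is denoted by $H_1(\g)_m$.

\section{Filtered Groups and Cocycles}
\label{cocycles}

In this section $G$ is any profinite group with a filtration
$$
G = I^0 \supseteq I^1 \supseteq I^2 \supseteq \cdots
$$
by normal subgroups such that $[I^a,I^b] \subseteq I^{a+b}$ and such that
$\Gr^k G = I^k/I^{k+1}$ is a finitely generated $\Zl$-module for each $k>0$. Set
$$
\g_k = (\Gr^k G) \otimes_\Zl \Ql \quad\text{and}\quad
\g = \bigoplus_{k>0} \g_k.
$$
The group $G$ acts on the graded Lie algebra $\g$ through $G/I^1$. For $m>0$, let
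$$
p_m : I^m \to H_1(\g)_m
$$
be the natural projection. It is a $G$-equivariant homomorphism whose image
spans $H_1(\g)_m$.

\begin{definition}
An element $\gamma$ of $G$ is a {\it homothety of ratio} $q \in \Zlx$ if it is
central modulo $I^1$ and acts on $\Gr^k G$ as multiplication by $q^k$ for each
$k>0$.
\end{definition}

\begin{proposition}
\label{extension}
If $G$ contains a homothety $\gamma$ whose ratio $q$ has infinite order, then
for each $m>0$ the projection $p_m$ extends to a cocycle $G \to H_1(\g)_m$.
\end{proposition}

The proof occupies the next two paragraphs. In them we fix $m$ and replace $G$
by $G/I^{m+1}$, which changes neither $H_1(\g)_m$ nor the hypotheses. Thus $I^1$
is a pro-$\l$ group, $I^m = \Gr^m G$, and $\gamma x \gamma^{-1} = x^{q^m}$ for
all $x \in I^m$.

\subsection{Commutators}

\begin{lemma}
\label{commutators}
The projection $p_m$ vanishes on $I^m \cap [I^1,I^1]$.
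\end{lemma}

\begin{proof}
If $m=1$, then $[I^1,I^1]$ is trivial. So let $m \ge 2$. For $k \ge 2$, let $C^k$
be the normal subgroup of $G$ generated by all $[I^a,I^b]$ with $a,b \ge 1$ and
$a+b \ge k$. Then
$$
[I^1,I^1] = C^2 \supseteq C^3 \supseteq \cdots \supseteq C^m
\supseteq C^{m+1} = 1.
$$
The subgroup $C^m$ of $\Gr^m G$ is generated by Lie brackets, so $p_m(C^m) = 0$.

We claim that $\gamma$ acts on $C^k/C^{k+1}$ as multiplication by $q^k$. Since
$C^k \subseteq I^k$, we have $[I^1,C^k] \subseteq C^{k+1}$. So $C^k/C^{k+1}$ is
central in $I^1/C^{k+1}$. By (\ref{identities}), whenever $a,b\ge 1$ and $a+b=k$,
the commutator $I^a \times I^b \to C^k/C^{k+1}$ is a homomorphism in each
variable. It is trivial on $I^{a+1}\times I^b$ and on $I^a \times I^{b+1}$. It
therefore induces a $G$-equivariant $\Zl$-bilinear map
$$
\Gr^a G \times \Gr^b G \to C^k/C^{k+1}.
$$
The images of these maps generate $C^k/C^{k+1}$, and $\gamma$ acts on each image
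by $q^aq^b = q^k$. This proves the claim.

Now let $x \in I^m \cap C^k$, where $2 \le k < m$. Then
$$
x^{q^m} = \gamma x \gamma^{-1} \equiv x^{q^k} \bmod C^{k+1},
$$
so that $x^{q^m - q^k} \in I^m \cap C^{k+1}$. Apply this for $k = 2,\dots,m-1$ in
turn. We find that each $x \in I^m \cap C^2$ satisfies $x^n \in C^m$, where
$n = \prod_{k=2}^{m-1}(q^m - q^k)$. Hence $n\,p_m(x) = 0$, and $n \neq 0$ because
$q$ has infinite order.
\end{proof}

\subsection{Proof of Proposition~\ref{extension}}

Set $A = I^1/[I^1,I^1]$ and let $A^k$ be the image of $I^k$ in $A$. By
Lemma~\ref{commutators}, $p_m$ induces a $G$-equivariant homomorphism
$$
\bar p_m : A^m \to H_1(\g)_m.
$$
The group $G$ acts on $A$ through $G/I^1$, where $\gamma$ is central. So
$$
P = (\gamma - q)(\gamma - q^2)\cdots(\gamma - q^{m-1})
$$
is a $G$-equivariant endomorphism of $A$ (the identity if $m=1$). Since
$\gamma - q^k$ maps $A^k$ into $A^{k+1}$, the operator $P$ maps $A = A^1$ into
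$A^m$.

For each $g \in G$ the commutator $[\gamma,g]$ lies in $I^1$. Let $c(g)$ be its
image in $A$. The first identity in (\ref{identities}) says that
$$
c(gh) = c(g) + g\,c(h).
$$
Consequently $\bar p_m \circ P \circ c : G \to H_1(\g)_m$ is a cocycle. If
$x \in I^m$ has image $\bar x$ in $A^m$, then $c(x) = (q^m-1)\bar x$, and so
$$
\bar p_m\big(P c(x)\big) = \nu\, p_m(x), \quad\text{where}\quad
\nu = \prod_{k=0}^{m-1}(q^m - q^k) \neq 0.
$$
Dividing the cocycle by $\nu$ gives the required extension of $p_m$. \qed

\subsection{The number of generators}

Given a character $\chi : G \to \Zlx$, let $\Ql(m)$ denote $\Ql$ with $G$ acting
by $\chi^m$.

\begin{corollary}
\label{bound}
If $G$ contains a homothety whose ratio has infinite order, and if $G$ acts on
$\g_m$ by $\chi^m$, then
$$
\dim H_1(\g)_m \le \dim \Hcts^1(G,\Ql(m)).
$$
\end{corollary}

\begin{proof}
We may assume that $\g_m \neq 0$. Then $\chi^m$ is trivial on $I^1$, so every
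coboundary $G \to \Ql(m)$ vanishes on $I^m$. Let $f$ be a cocycle extending
$p_m$. For each non-zero linear form $\lambda$ on $H_1(\g)_m$, the composite
$\lambda \circ f$ is a cocycle with values in $\Ql(m)$ whose restriction to $I^m$
is $\lambda\circ p_m \neq 0$. Thus $\lambda \mapsto [\lambda\circ f]$ is a linear
injection of the dual of $H_1(\g)_m$ into $\Hcts^1(G,\Ql(m))$.
\end{proof}

\section{The Galois Action on the Fundamental Group}
\label{actions}

\subsection{The $I$-filtration}

The facts in this paragraph are standard (cf.\ \cite{andreadakis,Ihara1}), and we
include the proofs for completeness. Let $\pi$ be any finitely generated
pro-$\l$ group, $G$ a profinite group and $G \to \Out \pi$ a homomorphism. Filter
$G$ as in (\ref{filtration}). For $k>0$, set
$$
T_k = \Hom(\pi/L^2, L^{k+1}/L^{k+2}).
$$
The $G$-module $L^{k+1}/L^{k+2}$ is a quotient of $(\pi/L^2)^{\otimes(k+1)}$. So
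$T_k$ is finitely generated over $\Zl$, and an element of $G$ that acts on
$\pi/L^2$ by a scalar $t$ acts on $T_k$ by $t^k$.

\begin{lemma}
\label{standard}
With notation as above:
\begin{enumerate}
\item $[I^a,I^b] \subseteq I^{a+b}$, and for each $k>0$ the $G$-module $\Gr^k G$
is a subquotient of $T_k$;
\item an element of $G$ that acts on $\pi/L^2$ by a scalar $t$ is a homothety of
ratio $t$;
\item if $\pi$ is free of rank two, then $\Gr^1 G = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J^k$ be the kernel of $\Aut\pi \to \Aut(\pi/L^{k+1})$. Inner automorphisms
of $\pi/L^{k+1}$ lift to $\pi$, so $I^k$ is the inverse image in $G$ of the image
of $J^k$ in $\Out\pi$.

In $\pi \rtimes \Aut\pi$ we have $[J^a,\pi] \subseteq L^{a+1}$. The three
subgroups lemma gives $[J^a,L^n] \subseteq L^{a+n}$ by induction on $n$, and then
$$
[[J^a,J^b],\pi] \subseteq [J^a,L^{b+1}]\,[J^b,L^{a+1}] \subseteq L^{a+b+1}.
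$$
Hence $[J^a,J^b] \subseteq J^{a+b}$ and $[I^a,I^b] \subseteq I^{a+b}$. For $k>0$,
the map that takes $\alpha \in J^k$ to $u \mapsto \alpha(u)u^{-1}$ is an
$(\Aut\pi)$-equivariant homomorphism $J^k \to T_k$ with kernel $J^{k+1}$. Since
$\Gr^k G$ embeds in a quotient of $J^k/J^{k+1}$, this proves (1).

Assertion (2) follows from (1), because $G/I^1$ embeds in $\Aut(\pi/L^2)$, where
the scalars are central.

If $\pi$ is free on $x,y$, then $L^2/L^3$ is generated by $[x,y]$. Conjugation by
$x$ and by $y$ give the elements $(x,y) \mapsto (0,[x,y])$ and
$(x,y) \mapsto (-[x,y],0)$ of $T_1$, and these generate $T_1$. So
$J^1 = J^2\cdot\Inn\pi$, which proves (3).
\end{proof}

\subsection{The arithmetic input}

Now let $\pi$ be the group of the Introduction, which is free pro-$\l$ of rank
two, and let $\chi$ be the $\l$-adic cyclotomic character. We quote two
classical results, both of which predate the conjecture when $\l$ is odd and
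both of which are also quoted in \cite{HM}.

\begin{theorem}[{\cite[Exp.~XIII]{SGA1}, \cite[Thm.~1]{Ihara1}}]
\label{unramified}
The representation $\phi_\l$ factors through $\Gl$, and $\Gl$ acts on $\pi/L^2$
by the scalar character $\chi$.
\end{theorem}

\begin{theorem}[Soul\'e; Rognes--Weibel for $\l=2$]
\label{soule}
For $m \ge 2$, the space $\Hcts^1(\Gl,\Ql(m))$ has dimension $1$ if $m$ is odd and
$0$ if $m$ is even.
\end{theorem}

For odd $\l$ this is \cite[p.~376]{soule}, and for $\l=2$ it follows from
\cite{RW}. These sources use $\Het^1(\Spec\Z[1/\l],\Ql(m))$, which is the same
group. Indeed, $\Gl$ is the fundamental group of $\Spec\Z[1/\l]$, so the two
$H^1$'s agree with finite coefficients, and one passes to the limit by
\cite[\S2]{tate}.

\subsection{Proof of Theorem~\ref{main}}

By Theorem~\ref{unramified}, the filtration of $G_\Q$ is pulled back from $\Gl$,
so we may compute $\g$ with $G = \Gl$. By Lemma~\ref{standard}, this filtered
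group is of the kind considered in Section~\ref{cocycles}, each $g\in \Gl$ is a
homothety of ratio $\chi(g)$, and $\g_1 = 0$. Since $\chi : \Gl \to \Zlx$ is
surjective, there is a homothety of ratio $1+\l$, which has infinite order.
Corollary~\ref{bound} and Theorem~\ref{soule} now show that $H_1(\g)_m$ has
dimension at most one when $m$ is odd and $\ge 3$, and vanishes otherwise.

For each odd $m\ge 3$, choose $s_m \in \Gr^m G_\Q$ whose image spans $H_1(\g)_m$.
Set $s_m = 0$ for all other $m$. Then
$$
\g_m = \Ql\, s_m + \sum_{0<a<m} [\g_a,\g_{m-a}]
$$
for every $m>0$. By induction on $m$, the elements $s_3,s_5,s_7,\dots$ generate
$\g$. \qed

\begin{remark}
As in \cite{HM}, the generators can be identified using Ihara's work
\cite{Ihara3,Ihara9}. It shows that, for odd $m \ge 3$, the Soul\'e character
$\kappa_m : I^1G_\Q \to \Zl(m)$ vanishes on $I^{m+1}G_\Q$ but not on $I^mG_\Q$.
Since $\kappa_m$ kills commutators, it induces a non-zero linear form on
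$H_1(\g)_m$. Hence
$$
H_1(\g) \cong \bigoplus_{n \ge 1}\Ql(2n+1),
$$
and one may take for $s_m$ any element of $\Gr^m G_\Q$ on which $\kappa_m$ does
not vanish.
\end{remark}

\section{Other Fundamental Groups}
\label{complements}

\subsection{Varieties over number fields}

Let $F$ be a number field and $S$ a finite set of primes of $F$ that includes
those above $\l$. Let $\GFS$ be the largest quotient of $G_F$ unramified at the
primes outside $S$. Let $\pi$ be a finitely generated pro-$\l$ group with an
outer action of $\GFS$, and form $\g$ as before. We also allow a genuine action,
in which case we replace $\Out$ by $\Aut$ in (\ref{filtration}). Parts (1) and
(2) of Lemma~\ref{standard} then hold with the same proof.

\begin{theorem}
\label{general}
If $\GFS$ acts on $(\pi/L^2)\otimes_\Zl\Ql$ by the cyclotomic character $\chi$,
then $\g$ has a homogeneous generating set with at most
$\dim\Hcts^1(\GFS,\Ql(m))$ elements in each degree $m$.
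\end{theorem}

\begin{proof}
The group $\GFS$ acts on $T_m\otimes\Ql$, and hence on $\g_m$, by $\chi^m$. The
homomorphism $g \mapsto \chi(g)^{-1}g$ maps $\GFS$ to the finite group of
automorphisms of $\pi/L^2$ that are trivial modulo torsion. Its kernel is open,
so it contains an element $\gamma$ with $\chi(\gamma)$ of infinite order. By
Lemma~\ref{standard}, $\gamma$ is a homothety of ratio $\chi(\gamma)$. Apply
Corollary~\ref{bound}, and lift a basis of each $H_1(\g)_m$ to $\g_m$.
\end{proof}

This applies to the pro-$\l$ geometric fundamental group of a variety $X$ over
$F$ for which the Galois action on $\Het^1(X_{\overline F},\Ql(1))$ is trivial.
It gives the bound on generators contained in \cite[\S8.3]{HM}.

\subsection{Goncharov's Conjecture}

Let $F = \Q(\mu_N)$, let $S$ be the set of primes dividing $N\l$, and let $\pi$ be
the pro-$\l$ geometric fundamental group of $\P^1 - \{0,\mu_N,\infty\}$ with base
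point $\overrightarrow{01}$. The Galois action on $\pi$ factors through $\GFS$
\cite[Exp.~XIII]{SGA1}. We have $\pi/L^2 \cong \Zl(1)^{N+1}$, so that
$I^1 = \ker\chi$. Let $U$ be the Zariski closure of the image of $I^1$ in the
automorphism group of the $\Ql$-unipotent completion of $\pi$.

\begin{corollary}[{cf.\ \cite[\S8.5]{HM}}]
The Lie algebra of $U$ is topologically generated by the logarithms of a set of
elements of $I^1$, with at most $\dim\Hcts^1(\GFS,\Ql(m))$ of them in
$I^m - I^{m+1}$ for each $m$. When $N=1$, one element of $I^m$ for each odd
$m \ge 3$ suffices.
\end{corollary}

\begin{proof}
Scale the generators given by Theorem~\ref{general} so that they lift to elements
$\sigma_j$ of $I^1$, and let $H$ be the subgroup generated by the $\sigma_j$. The
images of the groups $H \cap I^k$ in the $\Gr^k\GFS$ form a $\Zl$-Lie subalgebra
that contains the generators, so it has finite index in each degree. Hence $HI^k$
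has finite index in $I^1$ for every $k$.

Let $U_k$ be the image of $U$ in the automorphism group of the unipotent
completion of $\pi/L^{k+1}$. It is unipotent, and therefore connected, and $I^k$
maps trivially to it. So the image of $H$ is Zariski dense in $U_k$, and the
$\log\sigma_j$ generate its Lie algebra. The first assertion follows, as $U$ is
the inverse limit of the $U_k$.

When $N=1$, an element of $I^1$ acts on the standard generators of $\pi$ by
$x \mapsto x$ and $y \mapsto f^{-1}yf$ with $f \in L^2$ \cite[\S2]{IharaICM}.
Thus $I^1 = I^2$, and the second assertion follows from Theorem~\ref{soule}.
\end{proof}

The case $N=1$ is the generation statement in \cite[Conj.~2.1]{goncharov}.

\begin{thebibliography}{99}

\bibitem{andreadakis}
S.~Andreadakis:
{\it On the automorphisms of free groups and free nilpotent groups},
Proc.\ London Math.\ Soc.\ (3) 15 (1965), 239--268.

\bibitem{brown}
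F.~Brown:
{\it Mixed Tate motives over $\Z$},
Ann.\ of Math.\ 175 (2012), 949--976.

\bibitem{DG}
P.~Deligne, A.~Goncharov:
{\it Groupes fondamentaux motiviques de Tate mixte},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 38 (2005), 1--56.

\bibitem{ES}
B.~Enriquez, L.~Schneps:
{\it A simplified version of OpenAI's proof of the Deligne--Drinfeld conjecture},
arXiv:2612.14051.

\bibitem{goncharov}
A.~Goncharov:
{\it Multiple $\zeta$-values, Galois groups, and geometry of modular varieties},
European Congress of Mathematics (Barcelona, 2000), Vol.~I, Progr.\ Math.\ 201,
Birkh\"auser, 2001, 361--392.

\bibitem{SGA1}
A.~Grothendieck, M.~Raynaud:
{\it Rev\^etements \'etales et groupe fondamental (SGA 1)},
Lecture Notes in Math.\ 224, Springer, 1971.

\bibitem{HM}
R.~Hain, M.~Matsumoto:
{\it Weighted completion of Galois groups and Galois actions on the fundamental
group of $\Pminus$}, Compositio Math.\ 139 (2003), 119--167; arXiv:math/0006158.

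\bibitem{HM2}
R.~Hain, M.~Matsumoto:
{\it Tannakian fundamental groups associated to Galois groups},
Galois Groups and Fundamental Groups, MSRI Publ.\ 41, Cambridge Univ.\ Press,
2003, 183--216; arXiv:math/0010210.

\bibitem{Ihara1}
Y.~Ihara:
{\it Profinite braid groups, Galois representations and complex multiplications},
Ann.\ of Math.\ 123 (1986), 43--106.

\bibitem{Ihara3}
Y.~Ihara:
{\it The Galois representation arising from $\Pminus$ and Tate twists of even
degree}, Galois Groups over $\Q$, MSRI Publ.\ 16, Springer, 1989, 299--313.

\bibitem{IharaICM}
Y.~Ihara:
{\it Braids, Galois groups, and some arithmetic functions},
Proc.\ Internat.\ Congress of Mathematicians (Kyoto, 1990), 99--120.

\bibitem{Ihara9}
Y.~Ihara:
{\it Some arithmetic aspects of Galois actions in the pro-$p$ fundamental group
of $\Pminus$}, Proc.\ Sympos.\ Pure Math.\ 70, Amer.\ Math.\ Soc., 2002, 247--273.

\bibitem{ishii}
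S.~Ishii:
{\it On graded Lie algebras associated to once-punctured elliptic curves with
complex multiplication}, arXiv:2602.00615.

\bibitem{MS}
W.~McCallum, R.~Sharifi:
{\it A cup product in the Galois cohomology of number fields},
Duke Math.\ J.\ 120 (2003), 269--310; arXiv:math/0202161.

\bibitem{openai}
OpenAI:
{\it The Deligne--Drinfeld conjecture}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{RW}
J.~Rognes, C.~Weibel:
{\it Two-primary algebraic $K$-theory of rings of integers in number fields},
with an appendix by M.~Kolster, J.\ Amer.\ Math.\ Soc.\ 13 (2000), 1--54.

\bibitem{sharifi}
R.~Sharifi:
{\it Relationships between conjectures on the structure of pro-$p$ Galois groups
unramified outside $p$}, Proc.\ Sympos.\ Pure Math.\ 70, Amer.\ Math.\ Soc., 2002,
275--284; arXiv:math/0104116.

\bibitem{soule}
C.~Soul\'e:
{\it On higher $p$-adic regulators},
Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math.\ 854, Springer,
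1981, 372--401.

\bibitem{tate}
J.~Tate:
{\it Relations between $K_2$ and Galois cohomology},
Invent.\ Math.\ 36 (1976), 257--274.

\bibitem{willwacher}
T.~Willwacher:
{\it The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
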